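\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\renewcommand{\d}{\,{\mathrm d}}
\newcommand{\tm}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\sprod}[1]{\langle#1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
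\newtheorem*{hypothesis*}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Evans function, noise and almost sure bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37H20, 34C23; Secondary 34C37, 34F05, 37H15, 47J15}

\begin{abstract}
Along almost every path of a stationary ergodic noise, the linearization of a random differential equation is either invertible or not Fredholm. Hence parity and Fredholm degree detect no bifurcation. We prove a bifurcation theorem for this situation. If the linear part is hyperbolic in the mean and an Evans function changes sign along one path in the support of the noise, then homoclinic solutions bifurcate along almost every path, for every nonlinearity of order greater than one. Unless the bifurcation along the distinguished path is vertical, uncountably many ergodic invariant measures bifurcate as well, although no Lyapunov exponent vanishes.

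For unstructured noise in any dimension, and for oscillators with independent coefficients, we show that bifurcation is governed by the loss of a dominated splitting, and that bifurcation values can fill intervals. For a continuum Anderson model, including the Bernoulli case, they form exactly the spectrum.
\end{abstract}

\maketitle

\section{From Krasnoselskii to Anderson and back}
Our subject is the bifurcation theory of differential equations driven by noise. We consider Carath\'eodory equations
\begin{equation}\tag{$R_\lambda$}\label{rde}
\dot x=A(\omega(t),\lambda)x+F(t,x,\lambda)
\end{equation}
in $\R^d$, where $\omega$ is a path of a bounded stationary ergodic process and $F$ is of higher order in $x$. The question is at which parameters $\lambda$ the trivial solution is accumulated by bounded entire solutions, or by invariant measures.

For deterministic coefficients there is a good answer. P\"otzsche and Skiba \cite{PS} express the parity of the linearization through the sign of an Evans function. They conclude that a sign change forces homoclinic solutions to bifurcate, which is a nonautonomous form of Krasnoselskii's theorem on odd multiplicities. Global alternatives were obtained in \cite{LPS}, and an index theorem for several parameters in \cite{SSW}. All these results require exponential dichotomies on both semiaxes. Random equations are the first motivation named in \cite{PS}, but for them this requirement rules out every bifurcation. Indeed, almost every path is a limit of its own forward shifts, and such limits inherit from a dichotomy on $\R_+$ a dichotomy on $\R$. So almost surely, and for all $\lambda$ at once, the linearization is either invertible or not Fredholm, and no Evans function in the sense of \cite{PS} has a zero.

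Stochastic bifurcation theory \cite[Chap.~9]{Arn} has taken another route. It looks for new invariant measures (\emph{D-bifurcations}) at parameters where a Lyapunov exponent vanishes. Sufficient conditions are available for scalar equations \cite{CIS} and for the top exponent of diffusions \cite{Bax}. They do not address the parameters in between, where the trivial solution is a nonuniformly hyperbolic saddle. The two-step scenario for the noisy Hopf bifurcation \cite{Arn,SH} contains a whole interval of such parameters. A third line of work concerns lattice Schr\"odinger equations with a random potential, where localized solutions bifurcate from dense point spectrum \cite{AF,AFS,BoW,LW}. It relies on self-adjointness, on a density for the potential and on the special form of the nonlinearity.

We show that the Evans function does govern random equations, provided it is evaluated along an exceptional path. Assume that $A$ is analytic in $\lambda$ and that the linear part is \emph{hyperbolic in the mean}, with $k$ unstable directions. For independent noise this follows from nonzero Lyapunov exponents and an irreducibility condition. Suppose that the assumptions of \cite[Thm.~4.2]{PS} hold at $\lambda^\ast$, with Morse index $k$, along just one path $u$ in the support of the noise. Then our main results are as follows.
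\begin{itemize}
\item For almost every $\omega$ and for \emph{every} nonlinearity $F$, exponentially decaying solutions of \eqref{rde} bifurcate at $\lambda^\ast$ (Thm.~\ref{thmas}).
\item If $F$ is stationary and the bifurcation along $u$ is not vertical, then $\lambda^\ast$ is also a D-bifurcation value. Uncountably many ergodic invariant measures and a set of positive entropy branch off (Thm.~\ref{thmD}).
\end{itemize}
The dimension is arbitrary, the noise may be singular, and no symmetry, variational structure or monotonicity in $\lambda$ is needed. Conversely, nothing bifurcates where the exponents are nonzero and the stable--unstable splitting is dominated (Thm.~\ref{thmnec}). For unstructured matrix noise of size $\sigma$ the two conditions meet: bifurcation occurs if $\sigma$ exceeds a deterministic domination radius, and does not occur below it (Thm.~\ref{thmfull}). In particular, all parameters between the two steps of a noisy Hopf bifurcation can be bifurcation values.

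The difficulty is that, along a typical path, stable and unstable subspaces with uniform estimates are only available on a closed set of parameters with many gaps, and a sign change could hide in a gap. We exclude this by an induction on scales, in the spirit of the parameter exclusion of Benedicks and Carleson \cite{BC}. The noise on $[-n,n]$ locates a zero of the Evans function up to an error exponentially small in $n$. This is precise enough to treat the zero as a known parameter during the next $\sqrt n$ units of time, where a large deviation estimate applies. A degree argument, which needs no interval of parameters, then deals with all nonlinearities at once.

Sect.~\ref{sec2} introduces the setting and hyperbolicity in the mean. Sect.~\ref{sec3} constructs Evans functions along typical paths and contains the key Thm.~\ref{thmsign}. The bifurcation theorems and examples follow in Sect.~\ref{sec4}, and Sect.~\ref{sec5} compares them with earlier work. Two appendices state the facts on domination and Melnikov integrals that we use.

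\paragraph{Notation}
Norms $\abs{\cdot}$ are Euclidean or Hermitian, and $s_1(M)\geq\dots\geq s_d(M)$ are the singular values of a matrix $M$. A \emph{$k$-plane} is a subspace of dimension $k$, and $\Pi_V$ is the orthogonal projection onto $V$. Real subspaces are identified with their complexifications. For functions on $\R$ we put $\norm{x}_\beta:=\esssup_te^{\beta\abs t}\abs{x(t)}$, and $\norm{x}_\infty$ is the supremum norm. The letter $C$ stands for constants which may change from line to line.

\section{Random Carath\'eodory equations and hyperbolicity}\label{sec2}
Let $U$ be a compact metric space. Let $\Omega$ be the Polish space of measurable paths $\omega:\R\to U$, with the topology of convergence in measure on bounded intervals. We write $\theta\omega:=\omega(\cdot+1)$, and $\cF_s^t$ for the $\sigma$-algebra generated by $\omega|_{(s,t)}$. The noise is a Borel probability measure $\P$ on $\Omega$, and paths in $\supp\P$ are called \emph{admissible}. The parameter space $\Lambda\subseteq\R$ is an open interval.

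\begin{hypothesis*}[$\mathbf{H_0}$]
The measure $\P$ is nonatomic, $\theta$-invariant and ergodic for every power $\theta^n$, $n\geq1$. There is a complex neighborhood $D$ of $\Lambda$ such that $A:U\tm D\to\C^{d\tm d}$ is continuous, holomorphic in $\lambda$ and real for real $\lambda$.
\end{hypothesis*}

The noise is called \emph{independent} if the segments $\omega|_{(n,n+1)}$ are i.i.d.\ and not deterministic. Then the first part of $(H_0)$ holds. As our results are local in $\lambda$, we may assume $\abs{A},\abs{\partial_\lambda A}\leq a$. The variation equation
\begin{equation}\tag{$V_\lambda$}\label{var}
\dot x=A(\omega(t),\lambda)x
\end{equation}
has a transition matrix $\Phi(t,s)=\Phi^\omega_\lambda(t,s)$, which is continuous in all four arguments and satisfies $\abs{\Phi(t,s)}\leq e^{a\abs{t-s}}$. Its Lyapunov exponents are $\chi_1(\lambda)\geq\dots\geq\chi_d(\lambda)$.

A \emph{nonlinearity} is a function $F:\R\tm\R^d\tm\Lambda\to\R^d$, measurable in $t$ and continuous in $(x,\lambda)$, such that $F(t,0,\lambda)\equiv0$ and
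\begin{equation}\label{hoelder}
\abs{F(t,x,\lambda)-F(t,y,\lambda)}\leq C_F\max\{\abs x,\abs y\}^\alpha\abs{x-y}\quad\text{for }\abs x,\abs y\leq r_F,
\end{equation}
with constants $\alpha\in(0,1]$ and $C_F,r_F>0$ independent of $t,\lambda$. A \emph{stationary nonlinearity} is a continuous $G:U\tm\R^d\tm\Lambda\to\R^d$ with the same properties. It enters \eqref{rde} as $F(t,x,\lambda)=G(\omega(t),x,\lambda)$.

As in \cite{PS}, a parameter $\lambda$ is a \emph{bifurcation value} if there are $\lambda_n\to\lambda$ and entire solutions $x_n\neq0$ of $(R_{\lambda_n})$ with $\norm{x_n}_\infty\to0$. These values form a closed set $\fB(\omega,F)$. For a stationary nonlinearity, an \emph{invariant measure} is a probability measure on $\Omega\tm\R^d$ with marginal $\P$ which is invariant under the time-one map $(\omega,x(0))\mapsto(\theta\omega,x(1))$. It has \emph{size at most $\delta$} if it is carried by initial values of entire solutions with $\norm x_\infty\leq\delta$. We call $\lambda$ a \emph{D-bifurcation value} if, for every $\delta>0$, some parameter within distance $\delta$ of $\lambda$ has an ergodic invariant measure of size at most $\delta$ other than $\P\otimes\delta_0$. These values also form a closed set. The notion is stronger than that of \cite{Arn}, where weak convergence to $\P\otimes\delta_0$ suffices.

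Suppose that, along a path $u$, equation $(V_{\lambda^\ast})$ has exponential dichotomies on both semiaxes with Morse index $k$. This means that the initial values of solutions decaying as $t\to\infty$ form a $(d-k)$-plane, and those of solutions decaying as $t\to-\infty$ form a $k$-plane. Both planes depend holomorphically on $\lambda$ near $\lambda^\ast$. The determinant of holomorphic bases of them, real for real $\lambda$, is an \emph{Evans function} $E_u(\lambda)$, see \cite{PS,San}. We call $\lambda^\ast$ a \emph{crossing value of index $k$} if there is an admissible path $u$ of this kind for which $E_u$ changes sign at $\lambda^\ast$. This notion involves only the support of $\P$.

The statistics of the noise enter through the quantity
\begin{equation*}
\nu(M,V):=\max\bigl\{\abs{M^{-1}\Pi_{MV}},\,\abs{(I-\Pi_{MV})M}\bigr\},
\end{equation*}
defined for invertible real or complex matrices $M$ and $k$-planes $V$, $0<k<d$. Thus $\nu(M,V)<1$ says that $M$ expands $V$ and contracts the quotient by $V$.

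\begin{lemma}\label{lemnu}
Let $\abs{M^{\pm1}},|\tilde M^{\pm1}|\leq R$. Then $R^{-1}\leq\nu(M,V)\leq R$ and
\begin{enumerate}
\item[$(a)$] $\nu(\tilde MM,V)\leq\nu(\tilde M,MV)\,\nu(M,V)$,
\item[$(b)$] $|\nu(M,V)-\nu(\tilde M,\tilde V)|\leq2R^3\bigl(|M-\tilde M|+|\Pi_V-\Pi_{\tilde V}|\bigr)$,
\item[$(c)$] $s_k(M)^{-1}\leq\nu(M,V)$ and $s_{k+1}(M)\leq\nu(M,V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), insert $\Pi_{MV}$, respectively $I-\Pi_{MV}$, between the two factors. A unit vector $Mv\in MV$ has $\abs v\leq R$. Comparing it with $\tilde M\Pi_{\tilde V}v$ gives $|\Pi_{MV}-\Pi_{\tilde M\tilde V}|\leq R|M-\tilde M|+R^2|\Pi_V-\Pi_{\tilde V}|$, and (b) follows. The remaining claims are immediate from the definition and the minimax principle.
\end{proof}

\begin{hypothesis*}[$\mathbf{H_1}$]
Equation $(V_{\lambda^\ast})$ is \emph{hyperbolic in the mean} with index $k$, $0<k<d$. That is, there are $\tau\in\N$ and $c>0$ such that for all real $k$-planes $V$ and $(d-k)$-planes $W$, almost surely,
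\begin{equation*}
\E\bigl[\log\nu(\Phi_{\lambda^\ast}(\tau,0),V)\mid\cF_{-\infty}^0\bigr]\leq-c,\qquad
\E\bigl[\log\nu(\Phi_{\lambda^\ast}(-\tau,0),W)\mid\cF_0^\infty\bigr]\leq-c.
\end{equation*}
\end{hypothesis*}

\begin{lemma}[large deviations]\label{lemld}
If $(H_0$--$H_1)$ hold, then there are $\gamma_0,c_0>0$ and a real neighborhood $\Lambda_0$ of $\lambda^\ast$ such that
\begin{equation*}
\P\bigl(\nu(\Phi_\lambda(n+\ell,n),V)>e^{-\gamma_0\ell}\mid\cF_{-\infty}^n\bigr)\leq e^{-c_0\ell}
\end{equation*}
for all $n\in\Z$, all sufficiently large $\ell\in\N$, and all $\cF_{-\infty}^n$-measurable random parameters $\lambda\in\Lambda_0$ and real $k$-planes $V$. The same holds in reversed time for $(d-k)$-planes. In particular, $\chi_k>0>\chi_{k+1}$ on $\Lambda_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemnu}, $\log\nu(\Phi^\omega_\lambda(\tau,0),V)$ is continuous in $(\lambda,V)$, uniformly in $\omega$. So $(H_1)$ holds with $c/2$ in place of $c$ for all $\lambda$ in a neighborhood $\Lambda_0$. Approximation by finitely valued random variables extends this to $\cF_{-\infty}^0$-measurable $(\lambda,V)$. Let $q:=\lfloor\ell/\tau\rfloor$, $t_i:=n+i\tau$ and $X_i:=\log\nu(\Phi_\lambda(t_{i+1},t_i),\Phi_\lambda(t_i,n)V)$. Then $X_i$ is $\cF_{-\infty}^{t_{i+1}}$-measurable, $\abs{X_i}\leq a\tau$ and $\E[X_i\mid\cF_{-\infty}^{t_i}]\leq-c/2$. By Azuma's inequality, the event $\sum_{i<q}X_i>-qc/4$ has conditional probability exponentially small in $q$. Since $\log\nu(\Phi_\lambda(n+\ell,n),V)\leq\sum_{i<q}X_i+a\tau$, the estimate follows. The last claim is a consequence of Lemma~\ref{lemnu}(c).
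\end{proof}

\begin{proposition}[independent noise]\label{propiid}
Let $(H_0)$ hold with independent noise, and let $\chi_k(\lambda^\ast)>0>\chi_{k+1}(\lambda^\ast)$. If the exterior powers $\wedge^k\Phi^\omega_{\lambda^\ast}(1,0)$, $\omega\in\supp\P$, have no common proper nonzero real invariant subspace, then $(H_1)$ holds.
\end{proposition}
\begin{proof}
Put $\Sigma_j:=\chi_1+\dots+\chi_j$ and $\psi_n(V):=\frac1n\E\log\vol(\Phi(n,0)|_V)$, where $\vol$ is the factor by which $k$-dimensional volume is multiplied. For an irreducible i.i.d.\ matrix product, each fixed nonzero vector grows almost surely at the top rate \cite{FK}. Hence $\psi_n(V)\to\Sigma_k$ for every $V$.

The convergence is uniform. Indeed, for any planes $V_n$ we have $\psi_n(V_n)=\int\psi_1\d\pi_n$, where $\pi_n$ is the average of the laws of $\Phi(i,0)V_n$, $0\leq i<n$. Every weak limit $\pi$ of the $\pi_n$ is stationary. So $\int\psi_1\d\pi=\int\psi_i\d\pi$ for all $i$, and this number equals $\Sigma_k$ by dominated convergence.

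Comparing volumes gives $\nu(M,V)\leq\max\{\abs{\wedge^{k-1}M},\abs{\wedge^{k+1}M}\}/\vol(M|_V)$. Therefore
\begin{equation*}
\limsup_{n\to\infty}\sup_V\tfrac1n\E\log\nu(\Phi(n,0),V)\leq\max\{\Sigma_{k-1},\Sigma_{k+1}\}-\Sigma_k<0.
\end{equation*}
The same argument applies in reversed time, because the Hodge star conjugates $\wedge^{d-k}M^{-1}$ to a multiple of $(\wedge^kM)^T$. By independence, the conditional expectations in $(H_1)$ are plain expectations.
\end{proof}

\section{Evans function along typical paths}\label{sec3}
Throughout this section $(H_0$--$H_1)$ hold, and $\lambda^\ast$ is a crossing value of index $k$ with path $u$. Along $u$ and at $\lambda^\ast$, let $V_0$ be the orthogonal complement of the stable subspace and $W_0$ that of the unstable subspace. So $\dim V_0=k$ and $\dim W_0=d-k$. For arbitrary $(\omega,\lambda)$ and $t\geq0$ we set
\begin{equation*}
V_t:=\Phi(t,0)V_0,\qquad W_{-t}:=\Phi(-t,0)W_0,\qquad\Pi_t:=\Pi_{V_t}.
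\end{equation*}
These planes depend only on the noise between $0$ and $\pm t$. We abbreviate
\begin{equation*}
\nu^{\omega}_\lambda(t,s):=\max\bigl\{\nu(\Phi(t,s),V_s),\,\nu(\Phi(-t,-s),W_{-s})\bigr\}\quad\text{for }0\leq s\leq t.
\end{equation*}
A dichotomy on $\R_+$ is rough, and any complement of the stable subspace can serve as the kernel of its projection \cite[Lects.~2, 4]{Cop}. Hence there are $K\geq1$, $\gamma\in(0,\gamma_0/2]$ and a closed complex disc $D^\ast$ centered at $\lambda^\ast$ with
\begin{equation}\label{ured}
\nu^u_\lambda(t,s)<Ke^{-\gamma(t-s)}\quad\text{for all }\lambda\in D^\ast,\ 0\leq s\leq t.
\end{equation}
We call $(\omega,\lambda)\in\Omega\tm D^\ast$ \emph{regular up to} $T\in\N\cup\{\infty\}$ if
\begin{equation}\label{reg}
\nu^\omega_\lambda(t,s)\leq Ke^{-\gamma(t-s)+4(a+\gamma)\sqrt t}\quad\text{for }0\leq s\leq t\leq T,
\end{equation}
and \emph{regular} if $T=\infty$. The regular pairs form a closed set.

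A $(d-k)$-plane $S\subseteq\C^d$ is called \emph{$n$-stable} if $\abs{\Pi_nx}\leq\abs{(I-\Pi_n)x}$ for all $x\in\Phi(n,0)S$. An example is $\Phi(0,n)V_n^\perp$. Such a plane is transversal to $V_0$, so it is the graph of a linear map $h^+:V_0^\perp\to V_0$. The next lemma and its mirror image for negative times have constants independent of $\omega,\lambda,T$.

\begin{lemma}[regular pairs]\label{lemreg}
Let $(\omega,\lambda)$ be regular up to $T$.
\begin{enumerate}
\item[$(a)$] If the graphs of $h^+$ and $\tilde h^+$ are $n$-stable and $\tilde n$-stable, with $n\leq\tilde n\leq T$, then $\abs{h^+}\leq C$ and $|h^+-\tilde h^+|\leq Ce^{-\gamma n}$.
\item[$(b)$] If $T=\infty$, then these graphs converge to a plane $S^+$. Let $P(t)$ be the projection onto $\Phi(t,0)S^+$ along $V_t$. The Green's function $\Gamma(t,s):=\Phi(t,s)P(s)$ for $s\leq t$, and $\Gamma(t,s):=-\Phi(t,s)[I-P(s)]$ for $t<s$, satisfies for each $\eps>0$
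\begin{equation}\label{green}
\abs{\Gamma(t,s)}\leq C_\eps e^{-\gamma\abs{t-s}/2+\eps s}\quad\text{for }s,t\geq0.
\end{equation}
\item[$(c)$] If all parameters in a disc are regular up to $n$ for the same $\omega$, then $\lambda\mapsto\Pi_n$ is Lipschitz on this disc with constant $Ce^{8(a+\gamma)\sqrt n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\eps\in(0,\gamma/6]$. The right-hand side of \eqref{reg} is at most $Ce^{-\gamma(t-s)+\eps t}$. At integer times decompose a solution as $x(i)=v_i+y_i$ with $v_i\in V_i$ and $y_i\perp V_i$. Then
\begin{equation*}
y_{i+1}=Y_iy_i,\qquad v_{i+1}=X_iv_i+Z_iy_i,\qquad\abs{Z_i}\leq e^a.
\end{equation*}
For $i\leq l\leq T$, the products $Y(l,i):=Y_{l-1}\cdots Y_i$ and $X(i,l):=(X_{l-1}\cdots X_i)^{-1}$ have norm at most $Ce^{-\gamma(l-i)+\eps l}$, by the definition of $\nu$. Moreover,
\begin{equation*}
v_i=X(i,n)v_n-\sum_{l=i}^{n-1}X(i,l+1)Z_lY(l,i)y_i\quad\text{for }i\leq n.
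\end{equation*}
If the solution starts in an $n$-stable plane, then $\abs{v_n}\leq\abs{Y(n,i)y_i}$. Summing a geometric series gives
\begin{equation}\label{angle}
\abs{v_i}\leq Ce^{2\eps i}\abs{y_i}\quad\text{for }0\leq i\leq n.
\end{equation}

(a) The bound on $h^+$ is the case $i=0$. Consider the two solutions which start in the two graphs with the same $y_0$. Their difference stays in the planes $V_i$. By \eqref{angle} its norm at time $n$ is at most $Ce^{2\eps n}\abs{Y(n,0)y_0}$. Applying $X(0,n)$ yields $|h^+-\tilde h^+|\leq Ce^{(4\eps-2\gamma)n}\leq Ce^{-\gamma n}$.

(b) The limit exists by (a), and solutions starting in it satisfy \eqref{angle} for all $i$. Thus $\abs{P(i)}\leq Ce^{2\eps i}$, and for $i\leq l$ both $\Phi(l,i)P(i)$ and $\Phi(i,l)[I-P(l)]$ have norm at most $Ce^{-\gamma(l-i)+3\eps l}$. Bounded growth extends this to real times. We obtain \eqref{green} with $3\eps$ in place of $\eps$, which suffices.

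(c) The derivative of $\Pi_n$ in any direction of the $\lambda$-plane is bounded by twice the norm of
\begin{equation*}
(I-\Pi_n)\,\partial_\lambda\Phi(n,0)\,\Phi(0,n)\Pi_n=\int_0^n(I-\Pi_n)\Phi(n,s)\,\partial_\lambda A(\omega(s),\lambda)\,\Phi(s,n)\Pi_n\d s.
\end{equation*}
The integrand has norm at most $a\,\nu^\omega_\lambda(n,s)^2$, so \eqref{reg} applies.
\end{proof}

In reversed time we obtain maps $h^-:W_0^\perp\to W_0$ and a plane $S^-$. Identify $Z:=V_0^\perp\tm W_0^\perp$ with $\R^d$ by a fixed basis. To each pair $(h^+,h^-)$ we associate the linear map
\begin{equation}\label{defL}
L:Z\to\C^d,\qquad L(y,w):=(y+h^+y)-(w+h^-w).
\end{equation}
For the planes $\Phi(0,n)V_n^\perp$ and $\Phi(0,-n)W_{-n}^\perp$ we denote $\det L$ by $E^n(\omega,\lambda)$. This function is continuous and depends only on $\omega|_{(-n,n)}$. For regular pairs, the planes $S^\pm$ define the \emph{Evans function}
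\begin{equation*}
E(\omega,\lambda):=\det L=\lim_{n\to\infty}E^n(\omega,\lambda).
\end{equation*}
By Lemma~\ref{lemreg}(a) it is continuous on the set of regular pairs. By \eqref{green}, solutions starting in $S^\pm$ decay exponentially as $t\to\pm\infty$. So a zero of $E(\omega,\cdot)$ yields a nontrivial solution of \eqref{var} which decays in both directions. It also follows that $E(u,\cdot)$ is an Evans function along $u$ in the sense of Sect.~\ref{sec2}, and we write $E_u$ for it.

The zero $\lambda^\ast$ of $E_u$ has an odd order $m$. We choose the basis of $Z$ such that $E_u$ passes from negative to positive values. We shrink $D^\ast$ such that $D^\ast\cap\R\subseteq\Lambda_0$ and $|E_u^{(m)}|\geq2b>0$ on $D^\ast\cap\R$.

Next we introduce scales. For a large integer $N$ let
\begin{equation*}
n_0:=N,\quad\ell_j:=\lceil\sqrt{n_j}\,\rceil,\quad n_{j+1}:=n_j+\ell_j,\quad
\rho_j:=e^{-\gamma n_j/(4m)},\quad\eta_j:=e^{-\gamma n_j/2}.
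\end{equation*}
For large $N$, both $\rho_j$ and $\eta_j$ decrease by a factor of at least $4$ in each step. Let $\Omega_N$ be the set of paths $\omega$ such that, for all $\lambda\in D^\ast$,
\begin{equation*}
\nu^\omega_\lambda(t,s)<Ke^{-\gamma(t-s)}\ \text{ for }0\leq s\leq t\leq N,\qquad
\abs{E^N(\omega,\lambda)-E^N(u,\lambda)}<e^{-\gamma N}.
\end{equation*}
This set belongs to $\cF_{-N}^N$. It is open, and it contains $u$ by \eqref{ured}. As $u$ is admissible, $\P(\Omega_N)>0$. We say that block $j$ is \emph{good} at $\lambda$ if $\nu^\omega_\lambda(n_{j+1},n_j)\leq e^{-\gamma\ell_j}$, and \emph{very good} if $\nu^\omega_\lambda(n_{j+1},n_j)\leq e^{-2\gamma\ell_j}$.

\begin{lemma}[blocks]\label{lemblock}
For all large $N$ and all $j\geq0$ the following hold.
\begin{enumerate}
\item[$(a)$] If $\omega\in\Omega_N$ and the blocks $i<j$ are good at $\lambda\in D^\ast$, then $(\omega,\lambda)$ is regular up to $n_j$.
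\item[$(b)$] Let $\omega\in\Omega_N$, and let the blocks $i<j$ be good on a disc $\Delta\subseteq D^\ast$ of radius $\rho_j$. If block $j$ is very good at the center, then it is good on $\Delta$. Moreover, the projections onto $V_{n_{j+1}}$ and $W_{-n_{j+1}}$ vary by at most $\frac12$ on $\Delta$.
\item[$(c)$] Let $\lambda\in D^\ast\cap\R$ be an $\cF_{-n_j}^{n_j}$-measurable random parameter. Given $\cF_{-n_j}^{n_j}$, block $j$ fails to be very good at $\lambda$ with probability at most $2e^{-c_0\ell_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split $[s,t]$ at the points $n_i$ and use Lemma~\ref{lemnu}(a). Apart from a piece in $[0,N]$ and complete blocks, there are at most two pieces. Each has length at most $2\sqrt t$, and on them we use $\nu\leq e^{a\cdot\text{length}}$.

(b) By (a), Lemma~\ref{lemreg}(c) and Lemma~\ref{lemnu}(b), the quantity $\nu^\omega_\lambda(n_{j+1},n_j)$ varies on $\Delta$ by at most $e^{C\sqrt{n_j}}\rho_j$. For large $N$ this is less than $e^{-\gamma\ell_j}-e^{-2\gamma\ell_j}$. So block $j$ is good on $\Delta$. The second claim now follows from (a) and Lemma~\ref{lemreg}(c) at time $n_{j+1}\leq2n_j$.

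(c) The parameter and the planes $V_{n_j}$, $W_{-n_j}$ are measurable with respect to both $\cF_{-\infty}^{n_j}$ and $\cF_{-n_j}^\infty$. Apply Lemma~\ref{lemld} once in each time direction.
\end{proof}

We arrive at the key result: the sign change along $u$ survives within the regular parameters of a typical path.

\begin{theorem}[random sign changes]\label{thmsign}
Let $(H_0$--$H_1)$ hold and let $\lambda^\ast$ be a crossing value of index $k$. For each $\delta>0$ there is a set of paths $\omega$ of positive probability with the following property. There are real parameters $\lambda_\infty\in(\lambda^\ast-\delta,\lambda^\ast+\delta)$ and $\lambda_j^\pm\to\lambda_\infty$ such that all pairs $(\omega,\lambda_j^\pm)$ and $(\omega,\lambda_\infty)$ are regular, and
\begin{equation*}
E(\omega,\lambda_j^-)<0=E(\omega,\lambda_\infty)<E(\omega,\lambda_j^+)\quad\text{for all }j.
\end{equation*}
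\end{theorem}
\begin{proof}
Let $N$ be large and $\omega\in\Omega_N$. No constant $C$ below depends on $N$, $j$ or $\omega$.

(I) \underline{Claim}: \emph{If a real function satisfies $\abs f\leq\eta_j$ and $|f^{(m)}|\geq b$ on an interval $I$, then the length of $I$ is at most $\rho_j/2$.}\\
The $m$th finite difference of $f$ with step $\abs I/m$ has modulus at least $b(\abs I/m)^m$ and at most $2^m\eta_j$. Thus $\abs I\leq2m(\eta_j/b)^{1/m}=C\rho_j^2\leq\rho_j/2$.

(II) We construct nested intervals $I_j=[\lambda_j^-,\lambda_j^+]$, nested open discs $D_j\subseteq D^\ast$ with center $\lambda_j^-$ and radius $\rho_j$, and holomorphic functions $E_j:D_j\to\C$ which are real on the real axis. They are $\cF_{-n_j}^{n_j}$-measurable and satisfy:
\begin{enumerate}
\item[(i)] the blocks $i<j$ are good on $D_j$,
\item[(ii)] $\abs{E_j-E^{n_j}(\omega,\cdot)}\leq C\eta_j^2$ on $D_j$,
\item[(iii)] $E_j(\lambda_j^\pm)=\pm\eta_j$ and $\abs{E_j}\leq\eta_j$ on $I_j$,
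\item[(iv)] $|E_j^{(m)}|\geq2b-C\sum_{i<j}\eta_i\geq b$ on $I_j$.
\end{enumerate}
Note that (I) then gives $\abs{I_j}\leq\rho_j/2$. We start with $E_0:=E_u$. Since $E_u$ changes sign, there is an interval $I_0\ni\lambda^\ast$ with (iii), and (iv) holds by the choice of $D^\ast$. Property (i) is void. Property (ii) follows from Lemma~\ref{lemreg}(a) for $u$ and the definition of $\Omega_N$.

Suppose stage $j$ has been reached. We say that it \emph{succeeds} if block $j$ is very good at all the points $\lambda_i^\pm$, $0\leq i\leq j$. If it fails, the construction stops.

(III) Assume that stage $j$ succeeds. By Lemma~\ref{lemblock}(a,b), block $j$ is good on $D_j$, and all parameters in $D_j$ are regular up to $n:=n_{j+1}$. Let $Y^+$ and $Y^-$ be the orthogonal complements of $V_n$ and $W_{-n}$ at the center $\lambda_j^-$. They are real and independent of $\lambda$. By the last claim of Lemma~\ref{lemblock}(b), the planes $\Phi_\lambda(0,\pm n)Y^\pm$ are $n$-stable, in the respective time direction, for all $\lambda\in D_j$. Let $E_{j+1}(\lambda)$ be the determinant of the associated map \eqref{defL}. It is holomorphic on $D_j$ and real on the real axis.

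Lemma~\ref{lemreg}(a) gives (ii) for $j+1$, and also $|E_{j+1}-E^{n_j}(\omega,\cdot)|\leq C\eta_j^2$. Hence
\begin{equation*}
\abs{E_{j+1}-E_j}\leq C\eta_j^2\quad\text{on }D_j.
\end{equation*}
Each point of $I_j$ has distance at least $\rho_j/2$ from $\partial D_j$. So Cauchy's estimate yields $|E_{j+1}^{(m)}-E_j^{(m)}|\leq C\eta_j^2\rho_j^{-m}\leq C\eta_j$ on $I_j$, which is (iv). Furthermore, $\pm E_{j+1}(\lambda_j^\pm)\geq\eta_j-C\eta_j^2>\eta_{j+1}$. We can therefore define
\begin{align*}
\lambda_{j+1}^+&:=\min\{\lambda\in I_j:E_{j+1}(\lambda)=\eta_{j+1}\},\\
\lambda_{j+1}^-&:=\max\{\lambda\in[\lambda_j^-,\lambda_{j+1}^+]:E_{j+1}(\lambda)=-\eta_{j+1}\}.
\end{align*}
These points are $\cF_{-n}^n$-measurable and (iii) holds. Finally, $\abs{I_j}\leq\rho_j/2$ and $\rho_{j+1}\leq\rho_j/4$ give $D_{j+1}\subseteq D_j$, and hence (i).

(IV) \underline{Claim}: \emph{With positive probability all stages succeed.}\\
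The event that stage $j$ is reached belongs to $\cF_{-n_j}^{n_j}$, and the points $\lambda_i^\pm$, $i\leq j$, are measurable for this $\sigma$-algebra. By Lemma~\ref{lemblock}(c) and $n_j\geq N+j$, the probability given $\Omega_N$ that some stage fails is at most
\begin{equation*}
\sum_{j\geq0}4(j+1)e^{-c_0\sqrt{N+j}}.
\end{equation*}
This tends to $0$ as $N\to\infty$.

(V) Let all stages succeed, and let $\lambda_\infty$ be the common point of the $I_j$. Then $\abs{\lambda_\infty-\lambda^\ast}\leq\rho_0<\delta$. At $\lambda_i^\pm$, the blocks $j<i$ are good by (i), and the blocks $j\geq i$ are good because stage $j$ succeeds. So $(\omega,\lambda_i^\pm)$ is regular, and by closedness so is $(\omega,\lambda_\infty)$. Property (ii) and Lemma~\ref{lemreg}(a) give $|E(\omega,\lambda_i^\pm)\mp\eta_i|\leq C\eta_i^2<\eta_i$. This proves the two inequalities, and $E(\omega,\lambda_\infty)=0$ follows by continuity.
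\end{proof}

\section{Bifurcation in random Carath\'eodory equations}\label{sec4}
We begin with an obstruction. For $0<k<d$ we call \eqref{var} \emph{$k$-dominated} if there are $C,\kappa>0$ with
\begin{equation}\label{dom}
s_{k+1}(\Phi^\omega_\lambda(n,0))\leq Ce^{-\kappa n}s_k(\Phi^\omega_\lambda(n,0))\quad\text{for all }n\in\N
\end{equation}
and all admissible $\omega$. For $k\in\{0,d\}$ every equation counts as $k$-dominated.

\begin{theorem}[necessary bifurcation condition]\label{thmnec}
Let $(H_0)$ hold. Suppose that no Lyapunov exponent vanishes at $\lambda^\ast$, that $k$ of them are positive, and that $(V_{\lambda^\ast})$ is $k$-dominated. Then $\lambda^\ast$ has a neighborhood which, for almost every $\omega$, is disjoint from $\fB(\omega,F)$ for all nonlinearities $F$. It contains no D-bifurcation value.
\end{theorem}
\begin{proof}
A nontrivial bounded solution $x$ of \eqref{rde} with small norm solves a linear equation
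\begin{equation}\label{pert}
\dot x=[A(\omega(t),\lambda^\ast)+B(t)]x,\qquad\norm B_\infty\leq a\abs{\lambda-\lambda^\ast}+C_F\norm x_\infty^\alpha.
\end{equation}
It suffices to find $\eps>0$ such that, for almost every $\omega$, no such equation with $\norm B_\infty\leq\eps$ has a nontrivial bounded entire solution.

Thm.~\ref{thmBG}(a) provides an invariant splitting $x=x^u+x^s$ with bounded projections, whose first summand carries the $k$ positive exponents. Let $p_T(\omega)$ be the minimal expansion of $\Phi^\omega_{\lambda^\ast}(T,0)$ on the first summand and $q_T(\omega)$ its norm on the second. By domination and Kingman's theorem we can fix $T\in\N$ with
\begin{equation*}
q_T\leq p_T/4,\qquad\E\log p_T>\log2,\qquad\E\log q_T<-\log2.
\end{equation*}
The time-$T$ map of \eqref{pert} and its inverse differ from the unperturbed ones by $O(\eps)$, while $p_T,q_T\in[e^{-aT},e^{aT}]$. So for small $\eps$, the inequality $\abs{x^s(0)}\leq\abs{x^u(0)}$ implies
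\begin{equation*}
\abs{x^s(T)}\leq\tfrac12p_T\abs{x^u(0)}\leq\abs{x^u(T)}.
\end{equation*}
Iterating and applying Birkhoff's theorem to $\theta^T$, we see that $x$ is unbounded on $\R_+$. If instead $\abs{x^u(0)}\leq\abs{x^s(0)}$, the same argument with $1/q_T$ shows that $x$ is unbounded on $\R_-$. For $k\in\{0,d\}$ one summand is absent and only one of the two cases occurs.
\end{proof}

For the sufficient conditions we return to the setting of Sect.~\ref{sec3}, now with real $\lambda$. We equip $Z$ with the norm $\abs{(y,w)}:=\max\{\abs y,\abs w\}$ and write $B_\delta$ for its open balls around $0$. Given a nonlinearity, put $\beta:=\gamma/4$ and $\beta':=(1+\alpha/2)\beta$. The next lemma is a Lyapunov--Perron construction for nonuniform dichotomies (cf.~\cite{BaV}). Its constants do not depend on the regular pair.

\begin{lemma}[jump map]\label{lemjump}
There is an $r_0>0$ with the following property. For each regular pair $(\omega,\lambda)$, each $z\in Z$ with $\abs z\leq r_0$ and each $g:\R\to\R^d$ with $\norm g_{\beta'}\leq r_0$, there is a function $x=x[z,g]$ which solves
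\begin{equation*}
\dot x=A(\omega(t),\lambda)x+F(t,x,\lambda)+g(t)
\end{equation*}
on both open semiaxes. With $J(z,g):=x(0+)-x(0-)$ and $J^\omega_\lambda(z):=J(z,0)$ one has:
\begin{enumerate}
\item[$(a)$] $x[0,0]=0$, $\max\{\abs{x(0+)},\abs{x(0-)}\}\geq\abs z$ and
\begin{equation*}
\norm{x[z,g]-x[\tilde z,\tilde g]}_\beta\leq C\bigl(\abs{z-\tilde z}+\norm{g-\tilde g}_{\beta'}\bigr).
\end{equation*}
\item[$(b)$] $J^\omega_\lambda(z)=Lz+O(\abs z^{1+\alpha})$, where $\det L=E(\omega,\lambda)$.
\item[$(c)$] $J^\omega_\lambda$ depends continuously on the regular pair, uniformly for $\abs z\leq r_0$. This holds both for fixed $F$ and for $F=G(\omega(t),x,\lambda)$ with a fixed stationary nonlinearity $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z=(y,w)$ and $t>0$ consider
\begin{equation}\label{LP}
x(t)=\Phi(t,0)(y+h^+y)+\int_0^\infty\Gamma(t,s)\bigl[F(s,x(s),\lambda)+g(s)\bigr]\d s,
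\end{equation}
and for $t<0$ its mirror image with $w+h^-w$. Use \eqref{green} with $\eps=\beta'-\beta$. As $\beta<\gamma/2$, the first term has $\norm{\cdot}_\beta$-norm at most $C\abs z$, and the integral operator is bounded from $\norm{\cdot}_{\beta'}$ to $\norm{\cdot}_\beta$. On a ball $\norm x_\beta\leq r\leq r_F$, \eqref{hoelder} gives
\begin{equation*}
\norm{F(\cdot,x,\lambda)-F(\cdot,\tilde x,\lambda)}_{\beta'}\leq C_Fr^\alpha\norm{x-\tilde x}_\beta.
\end{equation*}
So for small $r$ and $r_0$ the contraction principle yields a unique solution in this ball, together with the Lipschitz estimate. At $t=0$ the integral in \eqref{LP} lies in $V_0$. Hence $\abs{x(0+)}\geq\abs y$, and likewise $\abs{x(0-)}\geq\abs w$. This proves (a), and (b) follows by evaluating \eqref{LP} at $t=0$.

For (c), let $(\omega_n,\lambda_n,z_n)\to(\omega,\lambda,z)$. By Lemma~\ref{lemreg}(a) the maps $h^\pm$ converge, so the Green's functions converge pointwise under the common bound \eqref{green}. The solutions $x_n$ are uniformly Lipschitz on each semiaxis. By dominated convergence, every locally uniform limit of a subsequence solves \eqref{LP} for $(\omega,\lambda,z)$. Uniqueness gives $J^{\omega_n}_{\lambda_n}(z_n)\to J^\omega_\lambda(z)$, which is the claim.
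\end{proof}

Thus each zero $z\neq0$ of $J^\omega_\lambda$ gives a nontrivial entire solution of \eqref{rde} with $\abs{x(t)}\leq C\abs ze^{-\beta\abs t}$.

\begin{theorem}[almost sure bifurcation of homoclinic solutions]\label{thmas}
Let $(H_0$--$H_1)$ hold and let $\lambda^\ast$ be a crossing value of index $k$. Then for almost every $\omega$ there are parameters $\mu_n\to\lambda^\ast$ such that:
\begin{enumerate}
\item[$(a)$] $(V_{\mu_n})$ has a nontrivial solution decaying exponentially as $t\to\pm\infty$.
\item[$(b)$] For every nonlinearity $F$, each $\mu_n$ is a bifurcation value of \eqref{rde}, and the bifurcating solutions decay exponentially as $t\to\pm\infty$.
\end{enumerate}
In particular, almost surely $\lambda^\ast\in\fB(\omega,F)$ for all nonlinearities $F$.
\end{theorem}
Neither the exceptional null set nor the $\mu_n$ depend on $F$. So $F$ may depend on the entire path, including its future.
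\begin{proof}
Let $\omega$ and $\lambda_\infty,\lambda_j^\pm$ be as in Thm.~\ref{thmsign}. Then (a) holds at $\lambda_\infty$. Fix a nonlinearity and $\delta\in(0,r_0]$. We claim that $J^\omega_\lambda$ has a zero with $0<\abs z\leq\delta$ for parameters $\lambda$ arbitrarily close, or equal, to $\lambda_\infty$.

This is clear if $J^\omega_{\lambda_\infty}$ vanishes somewhere on $\partial B_\delta$. Otherwise Lemma~\ref{lemjump}(c) shows that, for large $j$, the Brouwer degrees
\begin{equation*}
\deg(J^\omega_{\lambda_j^-},B_\delta,0)=\deg(J^\omega_{\lambda_\infty},B_\delta,0)=\deg(J^\omega_{\lambda_j^+},B_\delta,0)
\end{equation*}
are defined and equal. By Lemma~\ref{lemjump}(b), $z=0$ is an isolated zero of $J^\omega_{\lambda_j^\pm}$ with index $\sgn E(\omega,\lambda_j^\pm)=\pm1$. Hence at least one of the two maps has another zero in $B_\delta$. This proves the claim, and so (b) holds at $\lambda_\infty$.

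For each $n$ we have found a set of positive probability on which (a) and (b) hold at some parameter within $1/n$ of $\lambda^\ast$. By ergodicity, almost every path has a shift in this set. Since the class of nonlinearities is invariant under time shifts, (a) and (b) carry over to the original path. Intersecting over $n$ completes the proof.
\end{proof}

\begin{remark}\label{remclosed}
Any set of parameters has a countable dense subset, and $\fB(\omega,F)$ is closed. So outside a single null set, $\fB(\omega,F)$ contains the closure of the set of all $\lambda^\ast$ to which Thm.~\ref{thmas} applies. Likewise, one null set serves for all parameters in Thm.~\ref{thmnec}.
\end{remark}

The parameters $\mu_n$ are random. Invariant measures require a deterministic parameter, and they cannot be expected for every nonlinearity, as $F=0$ shows. It suffices to exclude a vertical bifurcation along $u$.

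\begin{theorem}[bifurcation of invariant measures]\label{thmD}
Let $(H_0$--$H_1)$ hold, let $\lambda^\ast$ be a crossing value of index $k$ with path $u$, and let $G$ be a stationary nonlinearity. Assume that, along $u$, equation $(R_{\lambda^\ast})$ has no nontrivial entire solutions of arbitrarily small norm $\norm{\cdot}_\infty$. Then $\lambda^\ast$ is a D-bifurcation value. More precisely, for each $\delta_0>0$ and all $\lambda\neq\lambda^\ast$ in a one-sided neighborhood of $\lambda^\ast$:
\begin{enumerate}
\item[$(a)$] There are uncountably many ergodic invariant measures of size at most $\delta_0$.
\item[$(b)$] There are $h,\delta_1>0$ such that, for almost every $\omega$ and all large $n$, there are at least $e^{hn}$ entire solutions with $\norm x_\infty\leq\delta_0$ whose mutual distances in $C[0,n]$ are at least $\delta_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(I) Let $\delta>0$ be small. By assumption $J^u_{\lambda^\ast}$ has no zero with $0<\abs z\leq\delta$. Let $d_\ast$ be its degree on $B_\delta$. On at least one side of $\lambda^\ast$ we have $\sgn E_u\neq d_\ast$. Fix $\lambda$ on this side and so close to $\lambda^\ast$ that $J^u_\lambda$ still has degree $d_\ast$ on $B_\delta$. By Lemma~\ref{lemjump}(b) there is a $\delta'\in(0,\delta)$ such that the annulus $O:=\{\delta'<\abs z<\delta\}$ satisfies
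\begin{equation*}
\deg(J^u_\lambda,O,0)=d_\ast-\sgn E_u(\lambda)\neq0,\qquad3\eta:=\min_{\partial O}\abs{J^u_\lambda}>0.
\end{equation*}

(II) \underline{Claim}: \emph{The set $\Omega'$ of all $\omega$ such that $(\omega,\lambda)$ is regular and $\abs{J^\omega_\lambda-J^u_\lambda}\leq\eta$ on $\overline O$ has positive probability.}\\
By Lemma~\ref{lemjump}(c), $\Omega'$ is closed and contains all regular paths in an open neighborhood $\mathcal O$ of $u$. We may assume $\mathcal O\in\cF_{-N}^N$ for all large $N$. The set $\mathcal O\cap\Omega_N$ has positive probability. Given this set, Lemma~\ref{lemblock}(a,c) shows that $(\omega,\lambda)$ is regular with probability at least $1-2\sum_je^{-c_0\ell_j}$, which is positive for large $N$.

(III) Let $S\in\N$ be large, depending on $\delta'$ and $\eta$. By $(H_0)$, the $\theta$-periodic paths form a null set. Intersecting $\Omega'$ with a small ball, we obtain a Borel set $Y\subseteq\Omega'$ with $\P(Y)>0$ and $Y\cap\theta^nY=\emptyset$ for $0<n<2S$.

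\underline{Claim}: \emph{For each $\omega$ and each nonempty set $\cT\subseteq\{n\in\Z:\theta^n\omega\in Y\}$ there is an entire solution of \eqref{rde} with}
\begin{equation}\label{bumps}
\abs{x(t)}\leq C\delta e^{-\beta\dist(t,\cT)}\ \text{ for }t\in\R,\qquad\abs{x(t)}\geq\delta'/2\ \text{ for }t\in\cT.
\end{equation}
Here and below $C$ is independent of $\delta$, $S$, $\omega$ and $\cT$. By the Arzel\`a--Ascoli theorem it suffices to treat finite sets $\cT=\{t_1,\dots,t_n\}$. Partition $\R$ into intervals $Q_i$ of points nearest to $t_i$. For $z_i\in\overline O$ and $\norm{g_i}_{\beta'}\leq\delta$, apply Lemma~\ref{lemjump} to the pair $(\theta^{t_i}\omega,\lambda)$ and put
\begin{equation*}
x_i(t):=x[z_i,g_i](t-t_i),\qquad x:=x_1+\dots+x_n.
\end{equation*}
Then $\abs{x_i(t)}\leq C\delta e^{-\beta\abs{t-t_i}}$. Since the $t_i$ are at least $2S$ apart, for $t\in Q_i$ we have
\begin{equation}\label{cell}
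\abs{x(t)}\leq C\delta e^{-\beta\abs{t-t_i}},\qquad\abs{x(t)-x_i(t)}\leq C\delta e^{-\beta\max\{S,\abs{t-t_i}\}}.
\end{equation}
Define $H=(H_1,\dots,H_n)$ as a function of $(g_1,\dots,g_n)$ by
\begin{equation*}
H_i(t-t_i):=\mathbf 1_{Q_i}(t)F(t,x(t),\lambda)-F(t,x_i(t),\lambda).
\end{equation*}
On $Q_i$ we use \eqref{hoelder} and \eqref{cell}. Outside $Q_i$ we use $\abs{t-t_i}\geq S$. In both cases
\begin{equation}\label{smallH}
\norm{H_i}_{\beta'}\leq C\delta^{1+\alpha}e^{-\alpha\beta S/2}.
\end{equation}
Estimating the two terms of $H_i$ separately by \eqref{hoelder} and Lemma~\ref{lemjump}(a) shows that $H$ is Lipschitz in the $z_l$ and $g_l$ with constant $C\delta^\alpha$, for the maximum norm over $l$. So for small $\delta$ there is a unique fixed point $g_i=H_i$. It depends continuously on $(z_1,\dots,z_n)$ and obeys \eqref{smallH}.

For large $S$, the jump of $x_i$ at $t_i$ therefore differs from $J^u_\lambda(z_i)$ by at most $2\eta$. The $n$ jumps define a continuous map $\overline O{}^n\to\R^{dn}$. The linear homotopy to the product of $n$ copies of $J^u_\lambda$ has no zero on the boundary. Hence this map has degree $\deg(J^u_\lambda,O,0)^n\neq0$, and it has a zero. There, all $x_i$ are continuous and satisfy
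\begin{equation*}
\dot x_i=A(\omega(t),\lambda)x_i+\mathbf 1_{Q_i}(t)F(t,x,\lambda).
\end{equation*}
Summing over $i$ shows that $x$ solves \eqref{rde}. Finally, \eqref{cell} and $\abs{x_i(t_i)}\geq\delta'$ give \eqref{bumps}.

(IV) Take $\delta$ with $C\delta\leq\delta_0$, and $S$ with $C\delta e^{-2\beta S}\leq\delta'/4$. By \eqref{bumps}, $\abs{x(n)}\leq\delta'/4$ at all times $n\notin\cT$ with $\theta^n\omega\in Y$. So different sets $\cT$ of visits to $Y$ during $[0,n]$ give solutions at distance at least $\delta'/4$. By Birkhoff's theorem there are $(\P(Y)+o(1))n$ such visits, and (b) follows.

For (a), take a Borel set $Y'\subseteq Y$ of positive measure and $\cT(\omega):=\{n:\theta^n\omega\in Y'\}$. Let $\mathcal K(\omega)$ be the set of values $x(0)$ of all entire solutions satisfying \eqref{bumps} with $\cT=\cT(\omega)$. Almost surely it is nonempty and compact. It has a Borel graph, and the time-one map sends it onto $\mathcal K(\theta\omega)$. Every invariant compact random set carries an invariant measure \cite[Chap.~6]{Cra}. As $\P$ is ergodic, almost all ergodic components of this measure have marginal $\P$, so we may take it ergodic. It gives mass $\P(Y')$ to $Y\tm\{\abs\xi\geq\delta'/2\}$. Since $\P$ is nonatomic, this mass can be any number in $(0,\P(Y)]$.
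\end{proof}

If the assumptions of Thm.~\ref{thmD} hold for a dense set of $\lambda^\ast$ in an interval, then Baire's theorem gives more. For a residual set of \emph{fixed} parameters in this interval, the trivial measure is accumulated by ergodic measures of arbitrarily small size.

We now show that the necessary and the sufficient condition meet. Consider \emph{unstructured noise}, that is,
\begin{equation}\label{unstr}
U=\{v\in\R^{d\tm d}:\abs v\leq\sigma\},\qquad A(v,\lambda)=A_0(\lambda)+v,
\end{equation}
with independent noise and $\supp\P=\Omega$. For example, each segment may be a step function with an unbounded random number of equal steps and uniformly distributed values. Define the \emph{domination radius} $\sigma_k(\lambda)\in[0,\infty]$ as the supremum of all $s\geq0$ such that \eqref{dom} holds uniformly for all matrix paths bounded by $s$. It is $0$ if there is no such $s$, and $\sigma_0=\sigma_d:=\infty$. A vector field $X$ is \emph{radial} if $X(x)\in\R x$ for all $x$.

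\begin{theorem}[bifurcation under unstructured noise]\label{thmfull}
Let $(H_0)$ hold with unstructured noise \eqref{unstr}. Suppose that no Lyapunov exponent vanishes at $\lambda^\ast$, that $k$ of them are positive, and that $A_0'(\lambda^\ast)$ is not a multiple of the identity.
\begin{enumerate}
\item[$(a)$] If $\sigma<\sigma_k(\lambda^\ast)$, then almost surely $\lambda^\ast\notin\fB(\omega,F)$ for all nonlinearities $F$.
\item[$(b)$] If $\sigma>\sigma_k(\lambda^\ast)$, then almost surely $\lambda^\ast\in\fB(\omega,F)$ for all nonlinearities $F$.
\item[$(c)$] In case $(b)$, the conclusions of Thm.~\ref{thmD} hold for every stationary nonlinearity $G=G(x,\lambda)$ with $G(x,\lambda^\ast)=X(x)+o(\abs x^r)$, where $X$ is a homogeneous polynomial vector field of degree $r\geq2$ which is not radial.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Thm.~\ref{thmnec}. Let $\sigma>\sigma_k(\lambda^\ast)$ and write $A_0=A_0(\lambda^\ast)$. Call a path $v$ \emph{interior} if $\norm v_\infty<\sigma$. A substitution $x\mapsto R(t)x$ transforms $v$ into
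\begin{equation}\label{gauge}
R(A_0+v)R^{-1}+\dot RR^{-1}-A_0,
\end{equation}
which is uniformly close to $v$ if $R-I$ and $\dot R$ are small. Let $R$ run linearly from $I$ to $Q$ on the last unit interval of an interior segment. This replaces the transition matrix $M$ of the segment by $QM$. The segment stays interior if $\abs{Q-I}$ is small in terms of $\sigma-\norm v_\infty$. In particular, the matrices $\Phi^\omega_{\lambda^\ast}(1,0)$ fill an open subset of $GL(d,\R)$. So their $k$th exterior powers act irreducibly, and $(H_1)$ holds by Prop.~\ref{propiid}.

(I) \underline{Claim}: \emph{Some periodic interior path is hyperbolic with Morse index $k$.}\\
By $(H_1)$, for each $k$-plane $V$ there is a segment $v$ of length $\tau$ with $\nu(\Phi^v(\tau,0),V)<1$, uniformly in $V$. After multiplying by a fixed factor close to $1$, we may assume $\norm v_\infty\leq\sigma''<\sigma$. Concatenating such segments produces a sequence of planes. By compactness two of them are so close that an orthogonal matrix $Q$ near $I$ maps the later one to the earlier one, say $V$. As $\nu(QM,V)=\nu(M,V)$, we obtain an interior segment with transition matrix $M$ such that $MV=V$ and $\nu(M,V)<1$. Then $M$ is hyperbolic with unstable subspace $V^u=V$. Let $V^s$ be its stable subspace, and let $p$ be the periodic extension of the segment.

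(II) \underline{Claim}: \emph{Some interior segment $v$ has $\dim(\Phi^v(n,0)V^u\cap V^s)=1$.}\\
Let $\mathcal C$ be the set of all planes $\Phi^v(n,0)V^u$ with $n\geq0$ and $v$ interior. Choose $\sigma'\in(\sigma_k(\lambda^\ast),\sigma)$, and let $\mathcal M$ be the closure of the set of time-one matrices of paths bounded by $\sigma'$. For $M\in\mathcal M$, $V\in\mathcal C$ and $Q$ in a fixed neighborhood of $I$ we have $QMV\in\mathcal C$. So the closure of $\mathcal M\mathcal C$ lies in the interior of $\mathcal C$. If all planes in $\mathcal C$ were transversal to $V^s$, then Thm.~\ref{thmBG}(b) would give $\sigma'\leq\sigma_k(\lambda^\ast)$. Hence some plane in $\mathcal C$ meets $V^s$ nontrivially. A further factor $Q$ near $I$ makes the intersection one-dimensional.

(III) Let $u$ equal $p$ on $\R_-$, $v$ on $[0,n]$ and $p(\cdot-n)$ afterwards. It is interior and has dichotomies on both semiaxes with Morse index $k$. Its bounded solutions form a line. Let $\phi,\psi$ be as in App.~\ref{appB}. The product $\sprod{\psi(t),\phi(t)}$ is constant and tends to $0$, so it vanishes.

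\underline{Claim}: \emph{For every homogeneous polynomial field $X$ which is not radial, an arbitrarily small change of $u$ of the form \eqref{gauge}, with $R-I$ of compact support, achieves $\int_\R\sprod{\psi,X(\phi)}\d t\neq0$.}\\
Such a change preserves the above properties of $u$, and replaces $\phi,\psi$ by $R\phi,R^{-T}\psi$. Suppose that $\int_\R\sprod{R^{-T}\psi,X(R\phi)}\d t$ vanishes for all smooth compactly supported $R-I$ which are small in $C^1$. Taking the first variation shows that the rational function $R\mapsto\sprod{R^{-T}\psi(0),X(R\phi(0))}$ has zero derivative near $I$. So it is constant on $GL(d,\R)$. The pair $(R\phi(0),R^{-T}\psi(0))$ runs through all pairs $(\xi,\zeta)$ of nonzero orthogonal vectors. As $\sprod{\zeta,X(\xi)}$ is linear in $\zeta$, the constant is $0$. Thus $X$ is radial, a contradiction.

(IV) Apply this claim to $x\mapsto A_0'(\lambda^\ast)x$. By Lemma~\ref{lemmel}(a), $E_u$ then has a simple zero at $\lambda^\ast$, and Thm.~\ref{thmas} gives (b). For (c), apply the claim again to the leading term of $G$, with a change so small that the first integral stays nonzero. Then Lemma~\ref{lemmel}(b) and Thm.~\ref{thmD} apply.
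\end{proof}

\begin{example}[Hopf bifurcation]\label{exhopf}
If the $k$th and $(k+1)$st eigenvalues of $A_0(\lambda)$, ordered by decreasing real part, form a complex conjugate pair, then $\sigma_k(\lambda)=0$. So (b) applies at every noise level. For instance, let $d=2$, let $A_0(\lambda)$ have eigenvalues $\lambda\pm i\varpi(\lambda)$ with $\varpi,\varpi'\neq0$, and let the unstructured noise have mean zero. At $\lambda=0$ we have $\chi_1=-\chi_2$, and $\chi_1>\chi_2$ by Furstenberg's theorem \cite{Fur}. The exponents are continuous in $\lambda$ \cite{BV}. Hence $\chi_1>0>\chi_2$ on an open interval around $0$. Almost surely, and for every nonlinearity, \emph{every} point of this interval is a bifurcation value. If the leading nonlinear term is not radial, then every point is also a D-bifurcation value.
\end{example}

The noise in the next example is scalar and may take only two values.

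\begin{example}[oscillators and the Anderson model]\label{exosc}
Let $\omega$ be constant on each interval $(n,n+1)$, with i.i.d.\ values. Let the support $U\subset\R$ of their law be compact, with $\min U=0$ and at least two points. Consider
\begin{equation}\label{osc}
\ddot y+c(\lambda)\dot y+\bigl(b(\lambda)-\omega(t)\bigr)y=g(t,y,\dot y,\lambda),
\end{equation}
where $b,c$ are analytic and $\cE:=b-c^2/4$ is not constant. The substitution $y=e^{-ct/2}\tilde y$ turns the linear part into the Schr\"odinger equation $-\tilde y''+\omega\tilde y=\cE\tilde y$. Its Lyapunov exponent $\mathcal L(\cE)$ is continuous \cite{BV} and positive outside a discrete set \cite{DSS}. The exponents of \eqref{osc} are $-c/2\pm\mathcal L(\cE)$. We claim that almost surely, for all nonlinearities and all $\lambda$ with $\cE(\lambda)>0$ at which neither exponent vanishes,
\begin{equation}\label{iff}
\lambda\text{ is a bifurcation value}\quad\Longleftrightarrow\quad\chi_1(\lambda)>0>\chi_2(\lambda).
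\end{equation}

The implication from left to right is Thm.~\ref{thmnec} with $k\in\{0,2\}$. For the converse, let $\mathcal L>\abs c/2$ at $\lambda^\ast$. This condition is open, so by Rem.~\ref{remclosed} we may discard a discrete set of parameters. Thus we may assume $\cE'(\lambda^\ast)\neq0$. Two $2\tm2$ matrices have a common eigenvector exactly if their commutator is singular. For the time-one matrices of the potential values $0$ and $v\in U\setminus\{0\}$, the determinant of the commutator is entire in $\cE$. It is nonzero for $\cE<0$, where the eigenvectors are $(1,\pm\sqrt{-\cE})$ and $(1,\pm\sqrt{v-\cE})$. So we may also assume irreducibility, and $(H_1)$ holds near $\lambda^\ast$ with $k=1$.

For a bounded set of matrices, the maximal growth rate of products is approximated by the spectral radii of products \cite{BeW}. This growth rate is at least $\mathcal L$. Hence there is a periodic admissible path whose Schr\"odinger equation has a Floquet exponent larger than $\abs c/2$, for all $\lambda$ near $\lambda^\ast$. Let $u_n$ arise from it by inserting an interval of length $n$ on which the potential is $0$. The essential spectrum of $-\d^2/\d t^2+u_n$ is that of the periodic operator, so it misses a fixed neighborhood of $\cE(\lambda^\ast)$. Cutting off $\cos(\sqrt{\cE(\lambda^\ast)}\,t)$ inside the inserted interval shows that the distance from $\cE(\lambda^\ast)$ to the spectrum tends to $0$ as $n\to\infty$. So there are eigenvalues $\cE(\lambda_n)$ with $\lambda_n\to\lambda^\ast$. Each is a simple zero of the Wronskian of the two decaying solutions. This Wronskian is an Evans function of \eqref{osc} along $u_n$. Thus the $\lambda_n$ are crossing values of index $1$, and Thm.~\ref{thmas} with Rem.~\ref{remclosed} proves \eqref{iff}.

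(1) For $c=0$ and $b(\lambda)=\lambda$, equation \eqref{osc} is a nonlinear continuum Anderson model. Almost surely,
\begin{equation*}
\fB(\omega,F)=[0,\infty)\quad\text{for every nonlinearity }F,
\end{equation*}
and this set is the spectrum of $-\d^2/\d t^2+\omega$. The inclusion $\supseteq$ follows from \eqref{iff}. For $\lambda<0$, small solutions satisfy $\frac{\d}{\d t}(x_1x_2)\geq\eps\abs x^2$, where $x=(y,\dot y)$ and $\eps>0$ is locally uniform in $\lambda$. This excludes nontrivial small entire solutions.

(2) For $g=-y^3-y^2\dot y$, equation \eqref{osc} is the Duffing--van der Pol oscillator. Let $y_0$ be the decaying solution of the linear part along $u_n$ at $\lambda_n$. The bounded adjoint solution has second component $e^{ct}y_0$. The integral in Lemma~\ref{lemmel}(b) is therefore
\begin{equation*}
-\int_\R e^{ct}\bigl(y_0^4+y_0^3\dot y_0\bigr)\d t=-\Bigl(1-\frac c4\Bigr)\int_\R e^{ct}y_0^4\d t.
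\end{equation*}
So every $\lambda$ with $\cE>0$, $c\neq4$ and $\chi_1>0>\chi_2$ is a D-bifurcation value. For $c(\lambda)=-\lambda$ and a constant $b>0$ with $\mathcal L(b)>0$, these values contain an interval around the deterministic Hopf point $\lambda=0$.
\end{example}

Finally, $(H_1)$ cannot be weakened to the absence of vanishing exponents.

\begin{example}
Let $\omega=\pm1$ be i.i.d.\ on unit intervals, taking both values and having nonzero mean. Let $A(v,\lambda)=\bigl(\begin{smallmatrix}v&\lambda\\\lambda&-v\end{smallmatrix}\bigr)$. Then $\chi_1(0)>0>\chi_2(0)$. Along $u(t)=-\sgn t$, the stable and unstable subspaces are spanned by $(1+\sqrt{1+\lambda^2},\mp\lambda)$. So $0$ is a crossing value of index $1$. But $\frac{\d}{\d t}(x_1x_2)=\lambda\abs x^2$ excludes nontrivial bounded solutions of \eqref{var} for $\lambda\neq0$, and the law of large numbers excludes them for $\lambda=0$. Hence $\fB(\omega,0)=\emptyset$ almost surely.
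\end{example}

\section{Outlook and comparison}\label{sec5}
\paragraph{Deterministic theory}
In \cite{PS,LPS} the Evans function needs only to be continuous, and a connected set of solutions bifurcates. We use analyticity to keep the order of the zero bounded in Thm.~\ref{thmsign}, and we do not claim a connected branch along typical paths. In return, no dichotomy is needed along these paths, and bifurcation values may fill intervals.

\paragraph{Localization}
For Schr\"odinger operators, Thm.~\ref{thmas}(a) follows from Anderson localization \cite{DSS}. For monotone families in $SL(2,\R)$, a detailed description of all exceptional parameters is due to Gorodetski and Kleptsyn \cite{GK}. Thm.~\ref{thmsign} proves less than localization, but holds in every dimension and without monotonicity. The results of \cite{AF,AFS} are the closest predecessors of Thm.~\ref{thmas}(b) known to us. These papers and \cite{BoW,LW} give finer information for their models, and some of them treat higher-dimensional lattices and several frequencies, which we do not.

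\paragraph{Stochastic bifurcation}
Thm.~\ref{thmD} is consistent with local invariant manifold theory \cite[Chap.~7]{Arn}. That theory isolates a hyperbolic trivial solution in a random neighborhood, whose radius need not be bounded away from $0$. Gluing homoclinic pieces at times with uniform estimates goes back to Katok \cite{Kat}; for random horseshoes see \cite{Gun,Ten}. Our measures are constructed from the past and the future of the noise. We do not claim that they are attracting, or that they correspond to stationary measures of a Markov process.

\paragraph{Open cases}
For general noise there may be parameters which are neither dominated nor limits of crossing values, and our theorems do not decide them. The same is true for parameters with a vanishing exponent, unless they are limits of bifurcation values, and for the borderline $\sigma=\sigma_k$ in Thm.~\ref{thmfull}. Unbounded noise is not covered.

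\appendix
\section{Domination}\label{appA}
\begin{theorem}[{Bochi--Gourmelon \cite[Thms.~A, B]{BG}}]\label{thmBG}
Let $0<k<d$.
\begin{enumerate}
\item[$(a)$] A continuous invertible linear cocycle $M^n(\cdot)$ over a homeomorphism of a compact space satisfies $s_{k+1}(M^n)\leq Ce^{-\kappa n}s_k(M^n)$ uniformly, for some $C,\kappa>0$, if and only if it has a continuous invariant splitting $E^u\oplus E^s$ with $\dim E^u=k$ such that $\abs{M^n|_{E^s}}\,\abs{(M^n|_{E^u})^{-1}}$ decays uniformly exponentially.
\item[$(b)$] Let $\mathcal M\subset GL(d,\R)$ be compact. All products of $n$ elements of $\mathcal M$ satisfy this inequality, with common constants, if and only if there is a nonempty set $\mathcal C$ of $k$-planes, all transversal to one $(d-k)$-plane, such that the closure of $\mathcal M\mathcal C$ lies in the interior of $\mathcal C$.
\end{enumerate}
\end{theorem}
We apply (a) to the shift on the closure of the set of sequences $(\Phi^\omega_\lambda(n+1,n))_{n\in\Z}$, $\omega\in\supp\P$. This closure is compact in the product topology.

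\section{Melnikov integrals}\label{appB}
Let $(V_{\lambda^\ast})$ have exponential dichotomies with equal Morse indices on both semiaxes along a path $u$. Suppose that its bounded entire solutions form a line $\R\phi$. Then the bounded solutions of the adjoint equation form a line $\R\psi$, and $\phi,\psi$ decay exponentially. The operator $x\mapsto\dot x-A(u(\cdot),\lambda^\ast)x$ from $W^{1,\infty}(\R)$ to $L^\infty(\R)$ is Fredholm, with kernel $\R\phi$ and range annihilated by $\psi$, see \cite[Sect.~2]{PS}.

\begin{lemma}\label{lemmel}
In this situation the following hold.
\begin{enumerate}
\item[$(a)$] $E_u'(\lambda^\ast)$ is a nonzero multiple of $\int_\R\sprod{\psi,\partial_\lambda A(u(t),\lambda^\ast)\phi}\d t$.
\item[$(b)$] Let $G(x,\lambda^\ast)=X(x)+o(\abs x^r)$ with $X$ a homogeneous polynomial field of degree $r\geq2$. If $\int_\R\sprod{\psi,X(\phi)}\d t\neq0$, then along $u$ the equation $(R_{\lambda^\ast})$ has no nontrivial entire solutions of arbitrarily small norm.
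\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the standard formula for the derivative of an Evans function \cite[Sect.~4]{San}. For (b), let $x_n\neq0$ be entire solutions with $\eps_n:=\norm{x_n}_\infty\to0$. The above operator maps $x_n/\eps_n$ to a null sequence. Since it is Fredholm, a subsequence of $x_n/\eps_n$ converges uniformly to $s\phi$ with $s\neq0$. Pairing the equation with $\psi$ gives
\begin{equation*}
0=\eps_n^{-r}\int_\R\sprod{\psi,G(x_n,\lambda^\ast)}\d t\longrightarrow s^r\int_\R\sprod{\psi,X(\phi)}\d t,
\end{equation*}
a contradiction.
\end{proof}

\end{document}
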